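# MSO-Enumeration Over SLP-Compressed Forests: Nondeterministic Automata and Structural Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey and Schmid showed that the answers to a fixed MSO-query on a forest compressed by a straight-line program can be enumerated with output-linear delay after preprocessing that is linear in the compressed size. Their preprocessing is exponential in the query automaton, and their only updates are relabellings. We remove both restrictions, which answers two of their open questions. All our bounds are polynomial in a nondeterministic automaton. Vertices can be inserted and deleted, and whole subforests and contexts can be cut, copied and pasted, in worst-case time $O(\log N)$ in data complexity, where $N$ is the uncompressed size. This is optimal for our set of updates, and the input program need not be balanced. We also prove a balancing conjecture of Lohrey and Schmid, and obtain logarithmic-time direct access to the answers under the same updates.

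## 1 Introduction

Queries in monadic second order logic (MSO) can be evaluated on trees by running tree automata. A query with free variables may have very many answers, so one usually asks for an enumeration algorithm. Bagan [3] showed that linear preprocessing suffices to produce each answer in time proportional to its size. This is called *output-linear delay*. For uncompressed trees, later work achieved bounds polynomial in a nondeterministic automaton and supported local updates in logarithmic time [2, 12].

### 1.1 Enumeration on compressed forests

A *forest straight-line program* (f-SLP) [11] builds unranked forests by horizontal and vertical concatenation and stores repeated subexpressions only once. It can be exponentially smaller than the forests it defines.

Lohrey and Schmid [15] proved that output-linear delay is possible after preprocessing that is linear in the size of an f-SLP $\mathcal F$. For a nondeterministic stepwise tree automaton (nSTA) with $m$ states, their preprocessing takes time $|\mathcal F|\cdot 2^{O(m^4)}$. They support relabellings in logarithmic time and conjecture the same bound for insertions and deletions. They also raise the problem of avoiding determinisation.

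### 1.2 Main result

Our updates are called *$k$-edits* (Section 2.4). A $k$-edit takes copies of stored forests and rewires their first-child and next-sibling links at no more than $k$ vertices. A constant $k$ suffices to insert or delete a leaf or an inner vertex, and to extract, delete, move or copy a subforest or context of any size.

**Theorem 1.** *Given an f-SLP $\mathcal F$ and an nSTA $\mathcal A$, one can compute in time $|\mathcal F|\cdot|\mathcal A|^{O(1)}$ a deterministic data structure that initially stores all forests defined by $\mathcal F$ and supports the following operations with worst-case bounds.*

1. *For any stored forest, enumerate the answers of $\mathcal A$ without duplicates, spending time $(1+|\mu|)\cdot|\mathcal A|^{O(1)}$ on the answer $\mu$. Vertices are reported by their preorder numbers.*
2. *Apply a $k$-edit to stored forests of total size $N$ in time $k\log N\cdot|\mathcal A|^{O(1)}$. The result is stored, all earlier forests remain available, and the underlying f-SLP grows by $O(k\log N)$ rules.*

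For a fixed MSO-query and constant $k$, this gives preprocessing $O(|\mathcal F|)$, output-linear delay and update time $O(\log N)$. We prove three further results.

- The update time is optimal in the cell-probe model, already for $4$-edits on strings (Theorem 15).
- Every f-SLP can be transformed in linear time so that *each* variable has height logarithmic in its own size (Theorem 6). This was conjectured in [15, Section 7.3].
- For a fixed query with free first-order variables, the $t$-th answer in lexicographic order can be found in time $O(\log N)$, under the same updates (Theorem 16).

### 1.3 Proof techniques and novel aspects

The main difficulty is to keep the f-SLP balanced. Forest algebra expressions do not admit the usual rotations. Moreover, linear preprocessing cannot establish an AVL-like invariant, since this can cost a logarithmic factor in size even for strings [9].

We treat the variables of the input as weighted atoms, which are taken apart only when an edit reaches into them. Above the atoms we maintain a hierarchy in which no two adjacent pieces of level $i$ can be merged into a piece of size at most $2^i$. Maximal clusterings of this kind come from topology trees and top trees [8, 1], and size thresholds were used for static top dags in [7, 14]. Our contribution is a repair procedure that works in the presence of sharing and compressed atoms. To analyse it, we define a distance on the forest in which pieces have diameter linear in their size and balls have volume linear in their radius. The repair on level $i$ stays within distance $O(2^i)$ of the edit, so it touches only $O(k)$ pieces of that level.

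The enumeration algorithm adapts the method of Amarilli, Bourhis, Mengel and Niewerth [2], who carry sets of states and jump over irrelevant paths. It also uses Bagan's decomposition of answers [3] and the idea from [15] of printing an extreme leaf early. We express the jumps by relative addresses, indexed by pairs of states, so that they can be stored in a compressed tree.

### 1.4 Further related work

For compressed *strings*, Schmid and Schweikardt [19] and Muñoz and Riveros [17] combine enumeration with cut-and-paste editing. Muñoz [16], building on [4], does the same for direct access. These editing results need strongly balanced SLPs, and [16, 17] work with unambiguous automata. Muñoz names both the extension to trees and the balancing assumption as unresolved; Theorem 16 settles both. Lohrey [13] studies ranked enumeration on compressed strings. That direction is orthogonal to Theorem 1, which does not prescribe an order.

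Demaine, Langerman and Price [6] support persistent subtree copying in logarithmic time, without grammar-compressed input or MSO-queries. The balancing theorem of Ganardi, Jeż and Lohrey [10] bounds the height of one start variable of an f-SLP. Ganardi [9] bounds the height of all variables of a string SLP, and we use his result.

### 1.5 Organisation of the paper

Section 2 fixes notation. Section 3 treats enumeration, and Section 4 proves the balancing conjecture. Section 5 contains the update algorithm, the proof of Theorem 1 and the lower bound. Section 6 adds direct access.

## 2 Preliminaries

We use a RAM whose registers can hold addresses and the sizes of stored forests. In asymptotic bounds, $\log x$ means $\max(1,\log_2x)$.

### 2.1 Forest straight-line programs

A *forest* is a sequence of ordered trees with labels from $\Sigma$. A *context* also has one special leaf $*$, its *hole*. The operation $F\ominus G$ puts $F$ and $G$ side by side, where at most one of them is a context. The operation $F\oslash G$ substitutes $G$ for the hole of the context $F$.

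An *f-SLP* is an acyclic system of well-typed rules
$$A\to a,\qquad A\to a_*,\qquad A\to B\ominus C,\qquad A\to B\oslash C,$$
one for each *variable* $A$, where $a\in\Sigma$ and $a_*=a(*)$. This is the definition of [15] in grammar notation. Each variable $A$ defines a non-empty forest or context $[\![A]\!]$, and $|A|$ is its number of vertices other than the hole. By induction, the hole of a context $[\![A]\!]$ is always an only child.

The *derivation tree* $D(A)$ has $2|A|-1$ nodes, and its leaves correspond to the vertices of $[\![A]\!]$. Its height is denoted by $h(A)$. We identify a node of $D(A)$ with the path $\pi$ leading to it, and write $\operatorname{var}(\pi)$ for its variable.

### 2.2 Preorder numbers

The following is a reformulation of [15, Section 4.4]. Let $S$ be a forest variable and $\pi$ a node of $D(S)$. If $\operatorname{var}(\pi)$ defines a forest, the vertices below $\pi$ form one interval in the preorder of $[\![S]\!]$. Otherwise they form two intervals, before and after the hole, and the second may be empty. The *position* of $\pi$ consists of the starting points of these intervals.

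The intervals of the two children subdivide those of $\pi$ in a way that depends only on $\operatorname{var}(\pi)$. Hence each coordinate of a child's position is a coordinate of the parent's position plus a constant. We call such a map a *shift*. Shifts have constant size and compose in constant time. The interval lengths and shifts of a rule are computed bottom-up in constant time. In particular, a vertex with a given preorder number is found in time $O(1+h(S))$.

### 2.3 Automata and queries

An nSTA has a state set $Q$, a relation $\Delta\subseteq Q^3$, a set $\iota(a)\subseteq Q$ for each letter $a$, and states $q_0,q_f$. A forest $a_1(F_1)\cdots a_s(F_s)$ *leads from $p_0$ to $p_s$* if there are transitions $(p_{i-1},r_i,p_i)\in\Delta$ such that each $F_i$ leads from a state in $\iota(a_i)$ to $r_i$. It is accepted if it leads from $q_0$ to $q_f$.

Let $\Omega$ be a finite set of marks. A *marking* $\mu$ is a partial map from vertices to $\Omega$, and $|\mu|$ is the size of its domain. A query automaton $\mathcal A$ reads labels from $\Sigma\times(\Omega\cup\{\bot\})$, where $\bot$ means unmarked. Its *answers* are the markings it accepts. The size $|\mathcal A|$ includes the alphabet. Every MSO-query with $r$ free variables is expressed by an nSTA whose marks are the non-empty subsets of $\{1,\dots,r\}$ [5].

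**Fact 2** ([12]; see also [15, Appendix]). *From $\mathcal A$ one can construct in polynomial time a nondeterministic bottom-up automaton $\mathcal B$ with state set $Q^2\cup Q^4$ that accepts the leaf-marked derivation tree of a forest if and only if $\mathcal A$ accepts the marked forest.*

Here $(p,q)$ says that a forest leads from $p$ to $q$. The state $(p,q,p',q')$ says the same of a context, assuming that its hole leads from $p'$ to $q'$. The deterministic automaton of [15] is the subset automaton of $\mathcal B$.

### 2.4 Link trees and edits

The *link tree* of a forest is its first-child-next-sibling encoding. It has a *down-link* from each inner vertex to its first child and a *right-link* from each vertex to its next sibling, if there is one. Roots count as siblings. Conversely, every labelled rooted tree with at most one outgoing link of each kind per vertex encodes a forest.

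**Definition.** A *$k$-edit* takes disjoint copies $F_1,\dots,F_p$ of stored forests, with repetitions allowed. It *names* at most $k$ of their vertices by preorder numbers, at least one in each copy. It may relabel named vertices, and delete or add links whose two ends are named. Finally, it selects the connected component of one named vertex. This component must be a link tree, and the forest it encodes is the result. We put $N=|F_1|+\dots+|F_p|$.

All one-vertex forests count as stored, so edits can introduce new vertices. As an example, let $v$ have incoming link $(u,v)$, first child $c$, last child $c'$ and next sibling $w$. Removing the three links at $v$ and adding $(u,c)$ and $(c',w)$ deletes $v$ and promotes its children. The other operations from Section 1.2 are similar, because subforests and contexts are bounded by constantly many links.

## 3 Enumeration for Nondeterministic Automata

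In this section, *polynomial* means $|\mathcal A|^{O(1)}$. No assumption on heights is needed.

**Theorem 3.** *To each variable of an f-SLP one can attach an index that is computable in polynomial time from its rule and the indices of its children. Given these indices and a forest variable $S$, the answers of $\mathcal A$ on $[\![S]\!]$ can be enumerated as in Theorem 1(1).*

### 3.1 Preprocessing

Let $P$ be the state set of $\mathcal B$. Write $\delta_\circ$ for its transition function at $\circ\in\{\ominus,\oslash\}$, extended to sets of states. For a marking $\mu$ of the leaves of $D(A)$, let $\operatorname{st}(A,\mu)\subseteq P$ be the set of states reachable at the root. Put
$$\operatorname{Emp}(A)=\operatorname{st}(A,\emptyset),\qquad \operatorname{Act}(A)=\bigcup_{\mu\ne\emptyset}\operatorname{st}(A,\mu).$$
For a terminal rule let $\operatorname{Use}(A)=\operatorname{Act}(A)$. For $A\to B\circ C$ let $\operatorname{Use}(A)=\delta_\circ(\operatorname{Act}(B),\operatorname{Act}(C))$. In this case $\operatorname{Emp}(A)=\delta_\circ(\operatorname{Emp}(B),\operatorname{Emp}(C))$ and
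$$\operatorname{Act}(A)=\operatorname{Use}(A)\cup\delta_\circ(\operatorname{Act}(B),\operatorname{Emp}(C))\cup\delta_\circ(\operatorname{Emp}(B),\operatorname{Act}(C)).$$

For a node $\pi$ of $D(A)$, let $R_\pi$ contain $(p,p')$ if $\mathcal B$ can reach $p$ at the root from $p'$ at $\pi$ when all leaves outside the subtree of $\pi$ are unmarked. For a single edge, this relation is obtained from the set $\operatorname{Emp}$ of the sibling. Along longer paths, the relations compose.

The *handle* of $\pi$ consists of $\operatorname{var}(\pi)$, the relation $R_\pi$, the shift along $\pi$, and the number of nodes that precede the whole subtree of $\pi$ in postorder. The last number is additive along paths: a left edge contributes $0$, and the right edge of $A\to B\circ C$ contributes $2|B|-1$. Thus handles compose in polynomial time, and a handle determines the postorder number of its node.

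A *task* is a pair $(A,\Gamma)$ with $\Gamma\subseteq P$ and $\Gamma\cap\operatorname{Act}(A)\neq\emptyset$. Its *solutions* are the non-empty markings $\mu$ with $\operatorname{st}(A,\mu)\cap\Gamma\ne\emptyset$. An *apex* is the lowest common ancestor in $D(A)$ of the marked leaves of some solution. A node is *live* if its subtree contains an apex.

Let $\Gamma^\pi=\{p':(p,p')\in R_\pi\text{ for some }p\in\Gamma\}$. The solutions with all marks below a live node $\pi$ are exactly the solutions of $(\operatorname{var}(\pi),\Gamma^\pi)$, and
$$\begin{aligned}\pi\text{ is live}&\iff\Gamma^\pi\cap\operatorname{Act}(\operatorname{var}(\pi))\ne\emptyset,\\ \pi\text{ is an apex}&\iff\Gamma^\pi\cap\operatorname{Use}(\operatorname{var}(\pi))\ne\emptyset.\end{aligned}\tag{1}$$

Let $\operatorname{first}(A,\Gamma)$ be the first apex in postorder, and let $\operatorname{top}(A,\Gamma)$ be the lowest common ancestor of all apexes. The *index* of $A$ stores its interval lengths, the sets $\operatorname{Emp}$, $\operatorname{Act}$ and $\operatorname{Use}$, and the handles of these two nodes for all $\Gamma\subseteq\operatorname{Act}(A)$ of size one or two.

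**Lemma 4.** *From the index of $A$, the handles of $\operatorname{first}(A,\Gamma)$ and $\operatorname{top}(A,\Gamma)$ can be obtained in polynomial time for every task $(A,\Gamma)$. The index is computable in polynomial time from the indices of the children.*

*Proof.* The apex set for $\Gamma$ is the union of the apex sets for the singletons $\{p\}\subseteq\Gamma\cap\operatorname{Act}(A)$. So $\operatorname{first}(A,\Gamma)$ is the earliest of the nodes $\operatorname{first}(A,\{p\})$.

The lowest common ancestor of a non-empty set is that of two of its elements, possibly equal. Hence $\operatorname{top}(A,\Gamma)=\operatorname{top}(A,\{p,q\})$ for some $p,q\in\Gamma\cap\operatorname{Act}(A)$. All other pairs give descendants of this node, so it is the last candidate in postorder.

For a terminal rule, both nodes are the root. Otherwise we test the root and its children using (1). The node $\operatorname{first}$ is the root if no child is live, and otherwise it is the first apex below the leftmost live child. The node $\operatorname{top}$ is the root if the root is an apex or both children are live, and otherwise it is the node $\operatorname{top}$ of the only live child. Each case needs at most one query to a child's index and one composition of handles. ∎

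### 3.2 Enumeration

**Lemma 5.** *The handles of the apexes of a task can be enumerated without duplicates, with polynomial time before each output and before termination.*

*Proof.* For a live node $\pi$, define $\operatorname{first}(\pi)$ and $\operatorname{top}(\pi)$ with respect to the apexes in its subtree. Lemma 4, applied to $(\operatorname{var}(\pi),\Gamma^\pi)$, yields their handles. Let $\operatorname{rest}(\pi)$ be the set of these apexes without $\operatorname{first}(\pi)$.

To *submit* $\pi$ means to compute $z=\operatorname{top}(\pi)$ and push it on a stack if it has a live child. Note that $\operatorname{rest}(z)=\operatorname{rest}(\pi)$, and this set is empty if $z$ has no live child.

We output the first apex and submit the root. While the stack is non-empty, we pop a node $z$ and do the following.

1. If $z$ is an apex, output it.
2. If both children of $z$ are live, output the node $\operatorname{first}$ of the right child.
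3. Submit the live children of $z$.

The node $\operatorname{first}(z)$ is the first apex below the leftmost live child of $z$. Therefore the apexes not yet output always form the disjoint union of the sets $\operatorname{rest}(z)$ over the stack. Every stacked node is the lowest common ancestor of the apexes in its subtree, so it is an apex or has two live children. Hence each iteration produces an output. ∎

*Proof of Theorem 3.* We define an *iterator* over the solutions of a task $(A,\Gamma)$. It runs through the apexes $\pi$ by Lemma 5, staying one output ahead. If $\pi$ is a leaf, it runs through the marks that allow a state of $\Gamma^\pi$ there.

Otherwise let $\operatorname{var}(\pi)\to B\circ C$. A left subiterator runs through the solutions $\mu_1$ of $(B,\Gamma_1)$. For each of them, a right subiterator runs through the solutions $\mu_2$ of $(C,\Gamma_2)$. Here
$$\Gamma_1=\{p:\delta_\circ(\{p\},\operatorname{Act}(C))\cap\Gamma^\pi\ne\emptyset\},\qquad \Gamma_2=\{q:\delta_\circ(\operatorname{st}(B,\mu_1),\{q\})\cap\Gamma^\pi\ne\emptyset\}.$$
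The first pair is a task because $\pi$ is an apex, and the second because $\mu_1$ solves the first. The unions $\mu_1\cup\mu_2$ are exactly the solutions with apex $\pi$. A marking determines its apex and its two parts, so it occurs once, however many runs it has.

Each iterator stores $\operatorname{st}(A,\mu)$ for its current solution $\mu$, and a flag saying whether $\mu$ is its last solution. Both are computed in polynomial time from the current handle and the subiterators. The iterators representing $\mu$ form a binary tree with $2|\mu|-1$ nodes, and initialising this tree takes polynomial time per node.

To advance an iterator, we advance its right subiterator if the flag permits. Failing that, we advance the left one and initialise a new right one. Failing that too, we move to the next apex and initialise everything below it. At a leaf apex we take the next mark or else the next apex. Every iterator advanced or created in this process belongs to the tree of the new solution $\mu'$. The time is therefore $|\mu'|\cdot|\mathcal A|^{O(1)}$. Composing shifts from the top of this tree gives the preorder numbers in time $O(|\mu'|)$.

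Let $P_f$ be the set of accepting states. We output the empty marking if $\operatorname{Emp}(S)$ meets $P_f$, and then iterate over $(S,P_f)$ if this is a task. ∎

## 4 Balancing All Variables of a Forest SLP

**Theorem 6.** *An f-SLP can be transformed in linear time into an f-SLP that has an equivalent variable for each original one, and in which every variable $A$ satisfies $h(A)=O(\log|A|)$.*

We use the corresponding result for strings. Its proof in [9, Section 3] is given for weighted alphabets.

**Theorem 7** (Ganardi [9]). *Consider a string SLP whose letters have positive integer weights, and let the weight of a variable be the total weight of its string. In linear time one can compute an SLP with right-hand sides of constant length and an equivalent variable for each original one, such that every variable on the right-hand side of a rule has at most half the weight of the left-hand side. No such condition is imposed on letters.*

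### 4.1 Tilings

A *tiling* is a forest whose vertices, called *tiles*, are labelled by variables. Inner tiles carry context variables and leaves carry forest variables. To obtain its *value*, we join siblings by $\ominus$, and join each inner tile by $\oslash$ to the value of its children. If exactly one leaf carries a context instead, the same recipe gives a valid expression for a context.

To *open* a tile with rule $A\to B\ominus C$, we replace it by consecutive siblings $B,C$. Its children, if any, pass to the one that is a context. For $A\to B\oslash C$, we replace it by $B$ with the only child $C$, and $C$ receives the children. To *merge* two tiles is the inverse operation, which creates a new variable. Both operations preserve the value and take constant time on the link tree of the tiling.

### 4.2 Proof of Theorem 6

We temporarily allow rules whose right-hand sides are expressions of constant size, and we call their left-hand sides *symbols*. A *step* leads from a symbol to a symbol in its rule. It is *heavy* if the size of the second symbol is more than half that of the first.

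**A normal form.** Similarly to [11], we use four sorts of symbols:

- a *row* is a $\ominus$-product of rows and tree symbols;
- a *column* is a $\oslash$-product of columns and slices;
- a *slice* has a rule $L\ominus a_*\ominus R$, with rows $L,R$ that may be absent;
- a *tree symbol* has a rule $a$ or $a_*\oslash V\oslash H$, with a row $H$ and a column $V$ that may be absent.

We represent each forest variable $A$ by a row $H_A$. We represent each context variable $A$ as $Y_A\oslash V_A$, with a slice $Y_A\to L_A\ominus(a_A)_*\ominus R_A$ and a possibly absent column $V_A$. Terminal rules are immediate. The others are translated as follows, omitting absent parts.

- If $A\to B\ominus C$ is a forest, put $H_A\to H_B\ominus H_C$.
- If $A\to B\ominus C$ and $C$ is a context, put $L_A\to H_B\ominus L_C$ and inherit $a_A,R_A,V_A$ from $C$. The case where $B$ is a context is symmetric.
- If $A\to B\oslash C$ is a context, put $Y_A=Y_B$ and $V_A\to V_B\oslash Y_C\oslash V_C$.
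- If $A\to B\oslash C$ is a forest, put $H_A\to L_B\ominus t\ominus R_B$ with a new tree symbol $t\to(a_B)_*\oslash V_B\oslash H_C$.

The rows form a string SLP over the tree symbols, and the columns form one over the slices. Apply Theorem 7 to both, with sizes as weights. Afterwards a heavy step can lead from a column only to a slice, from a slice only to a row, and from a row only to a tree symbol.

**Heavy chains of trees.** For a tree symbol $t$ with $|t|\ge2$, introduce a symbol $F_t$ for the forest below its root. Start with the expression $V\oslash H$ from the rule of $t$. Follow heavy steps from $t$, substituting the rules of the symbols reached, until there is no heavy step or a tree symbol $t'$ is reached. This takes at most three substitutions. We obtain an expression of constant size for $F_t$ in which all symbols, except for that occurrence of $t'$, have size at most $|t|/2$.

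If $t'$ does not exist or $|t'|=1$, let $K_t$ be a symbol with this expression as its rule, and put $F_t\to K_t$. Otherwise $t'$ has the value $b(F_{t'})$ for some $b\in\Sigma$. Open the expression into a tiling, in which $t'$ is a leaf, and relabel this leaf by $b_*$. The tiling now gives an expression of constant size for a context $K_t$, and we put $F_t\to K_t\oslash F_{t'}$. In both cases all symbols in the rule of $K_t$ have size at most $|t|/2$.

The rules of the $F_t$ form a third string SLP, over the letters $K_t$ and with $\oslash$ as concatenation. Apply Theorem 7 to it and discard unused variables. Each remaining variable derives a factor of a word in which only the last letter is a forest, so all rules are well-typed. Finally, replace the rule of $t$ by $a_*\oslash F_t$, where $a$ is its root label.

**Heights.** Sizes never increase along steps. A sequence of heavy steps reaches a tree symbol $t$ within five steps, the longest case being
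$$\text{variable of the third SLP}\to\text{letter }K\to\text{column}\to\text{slice}\to\text{row}\to t.$$
Three further heavy steps must have the form $t\to F_t\to K_{t''}\to X$, and here $|X|\le|t''|/2\le|t|/2$. Thus any eight consecutive steps at least halve the size. It follows that the system is acyclic and that every symbol has height logarithmic in its size.

Add the rules $A\to H_A$ or $A\to Y_A\oslash V_A$ for the original variables, split all rules into binary ones, and eliminate unit rules. Each variable introduced in this way is an expression of constant depth over constants and symbols no larger than itself. It therefore satisfies the height bound too. All stages take linear time. ∎

## 5 Dealing with Structural Updates

We apply Theorem 6 and add variables for all $a$ and $a_*$. The variables present at this point are called *atoms*. Variables created later by merges are *composite*. Children of atoms are atoms.

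**Theorem 8.** *After this preprocessing, every $k$-edit in any sequence of edits can be carried out in worst-case time $O(k\log N)$, by adding $O(k\log N)$ rules and changing none. Every stored forest $F$ is defined by a variable of height $O(\log|F|)$.*

### 5.1 The invariant

Consider a tiling with value $F$. We identify each tile with the set of vertices it contributes to $F$. Since holes are only children, this set is connected in the link tree of $F$, and contracting all tiles gives the link tree of the tiling. So the links of the tiling are links of $F$, and each tile is incident with at most three of them.

An *exit* of a vertex set is a link directed out of it. A set is *thin* if it is connected and has at most one exit. A link from a tile $X$ to a tile $Y$ is *good* if

- $X\cup Y$ is thin, and
- in the case of a down-link, $Y$ has no outgoing right-link.

Tiles joined by a good link can be merged. Indeed, for a right-link they are not both contexts, and for a down-link $Y$ is an only child. A good link is *$i$-critical* if $|X|+|Y|\le2^i$.

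**Lemma 9.** *If a thin set is a union of $s$ tiles, and $g$ of the links between them are good, then $s\le6g+2$.*

*Proof.* Assume $s\ge2$, and let $s_j$ count the tiles with $j$ exits. There are $s-1$ internal links and at most one exit, so $s_1+2s_2\le s$ and hence $s_2\le s_0$. The link entering a tile without exits is internal and good. Thus $s_2\le s_0\le g$.

At most $3g$ links touch a tile with two exits. Any other internal link that is not good is a down-link into a tile whose only exit is a right-link. That right-link is the exit of the whole set, or enters a tile with two exits, or is good. So there are at most $1+2g$ such down-links, and $s-1\le g+3g+1+2g$. ∎

The *rank* of a variable or tile $X$ is $\lceil\log_2|X|\rceil$. For a tiling $M$, let $M[i]$ be obtained by opening composite tiles of rank greater than $i$ as long as possible. We regard a forest variable as a tiling with one tile.

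**Definition.** A forest variable $S$ is *tidy* if

- **(T1)** every composite node of $D(S)$ covers a thin set of vertices of $[\![S]\!]$, and
- **(T2)** for every $i\ge0$, the tiling $S[i]$ has no $i$-critical link.

Forest atoms are tidy. We shall represent all stored forests by tidy variables.

**Lemma 10.** *If $S$ is tidy, every downward path in $D(S)$ has at most $31$ composite nodes of each rank. Consequently, $h(S)=O(\log|S|)$.*

*Proof.* Let $Z$ be the highest composite node of rank $i\ge1$ on the path. It is a thin union of $s$ tiles of $S[i-1]$, with $g$ good links between them. By (T2), each good link joins tiles of total size more than $2^{i-1}$. Each tile has at most three links, so $g\cdot2^{i-1}<3\cdot2^i$ and $g\le5$. Lemma 9 gives $s\le32$. Hence at most $31$ nodes are opened in passing from $Z$ to these tiles, and they include all composite nodes of rank $i$ in the subtree of $Z$. The part of the path that consists of atoms has length $O(\log|S|)$ by Theorem 6. ∎

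### 5.2 The update algorithm

Let the inputs $F_1,\dots,F_p$ be given by tidy variables $S_1,\dots,S_p$, and let $F'$ be the result of the edit. A vertex of $F_q$ is *loose* if its tile in $S_q[0]$ contains a named vertex. These are the vertices of the at most $k$ atom occurrences that must be broken up.

The algorithm works on a tiling in rounds $0,\dots,L$, where $L=\lceil\log_2N\rceil$. A link may be *due* in one round. To *schedule* it for round $j$ means to make it due in round $j$, unless it is already due earlier. With one doubly linked list per round, this takes constant time. The following rule applies throughout.

> **(O)** When a composite tile of rank $j$ is opened, all links incident with the two resulting tiles are scheduled for round $j$.

**Phase 1.** Start with one tile $S_q$ for each copy. Open the tiles containing named vertices until every named vertex is a tile on its own. Now each tile either is an atom consisting of loose vertices or has no loose vertex.

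**Phase 2.** Change the links and labels as the edit prescribes, and discard the components that are not selected. A named vertex with label $a$ gets the atom $a_*$ if it has an outgoing down-link, and the atom $a$ otherwise. We obtain a tiling of $F'$. Schedule all links incident with loose tiles for round $0$.

**Phase 3.** For $i=0,\dots,L$, as long as some link $e$ is due in round $i$, remove it from the list and *process* it as follows.

1. While a tile at an end of $e$ is composite and has rank greater than $i$, open that tile. Let $X,Y$ be the resulting end tiles.
2. If $e$ is $i$-critical, merge $X$ and $Y$, and schedule the links of the new tile for round $i$.
3. If $e$ is good but not $i$-critical, *postpone* it: schedule it for round $\lceil\log_2(|X|+|Y|)\rceil$.

A link that disappears from the tiling is removed from its list. The rank of a union is the larger of the two ranks or one more, so it is computed in constant time if each variable also stores $2^{\text{rank}}$.

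No link is scheduled for a past round. Phase 3 never opens an atom. It also never opens a tile that it has created, since a tile created in round $i$ has rank at most $i$.

### 5.3 Correctness

**Lemma 11.** *The algorithm ends with a single tile, whose variable $S'$ is tidy and defines $F'$.*

*Proof.* Only nodes of the old derivation trees are opened, so there are finitely many openings and merges, and each round terminates. Let $M_i$ be the tiling after round $i$. We claim that $M_i[i]$ has no $i$-critical link.

Consider a tile of $M_i[i]$ that is neither a loose atom nor created in Phase 3. It is a node of some $D(S_q)$, has no loose vertex, and has a composite parent. Call it *settled* if that parent has rank greater than $i$. A settled tile is a tile of $S_q[i]$, and it has the same incident links in $F_q$ as in $F'$.

Suppose that $e$ is an $i$-critical link of $M_i[i]$, with end tiles $X,Y$. If both are settled, then $e$ is $i$-critical in some $S_q[i]$, contrary to (T2). So one of them was created by a merge, or is a loose atom, or has a composite parent of rank at most $i$. In the last case the algorithm itself opened the parent, since passing from $M_i$ to $M_i[i]$ opens only higher ranks. In all three cases $e$ was scheduled for a round $j\le i$, by step 2, Phase 2 or rule (O), respectively.

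Consider the last time $e$ was processed up to the end of round $i$. The end tiles obtained in step 1 were never opened afterwards. Neither was merged with a third tile before the end of round $i$, since $e$ would then have been processed again. Hence these end tiles were $X$ and $Y$. But then they were merged, or $e$ was postponed to a round no later than $i$. Both are impossible, which proves the claim.

Later rounds do not change the tiling $M[i]$, where $M$ is the current tiling. Openings and merges of tiles of rank greater than $i$ leave it unchanged. A first merge producing a tile of rank at most $i$ would use an $i$-critical link of $M_i[i]$, and there is none.

Since $|F'|\le2^L$, the tiling $M_L=M_L[L]$ has no good link. A tiling with at least two tiles has a link into a tile without exits, and such a link is good. So $M_L$ is a single tile $S'$. We have $S'[i]=M_i[i]$ for $i\le L$, which gives (T2).

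For (T1), new composite nodes are thin because they arise from good links. Old composite nodes that survive contain no named vertex, so they keep their exits. ∎

### 5.4 Running time

An opening schedules links, which can cause further openings. We show that this process stays close to the loose vertices.

Let $G$ be obtained from the link trees of $F_1,\dots,F_p$ by deleting all loose vertices. A *port* is a vertex of $G$ that was adjacent to a loose vertex. There are at most $3k$ ports. The edit does not change links at unnamed vertices. Hence, both before and after the edit, a link at a vertex of $G$ either belongs to $G$ or joins a port to a loose vertex.

Each vertex $u$ of $G$ has two subtrees in $G$, possibly empty, one for each kind of link. Define its *cost* as
$$c(u)=1+\text{the size of the smaller of these two subtrees}.$$
The cost of a path is the sum of the costs of its vertices. Let $d(u)$ be the least cost of an undirected path in $G$ from $u$ to a port. For loose $u$ put $d(u)=0$.

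**Lemma 12.** *Let $Z$ be thin in the link tree of some $F_q$ or of $F'$. If $u$ lies in $Z$ or is adjacent to $Z$ in that tree, then $d(z)\le d(u)+4|Z|$ for all $z\in Z$.*

*Proof.* First let $u_1,\dots,u_t$ be a downward path of $G$ inside $Z$. For each $j$ choose a subtree $G_j$, among the two subtrees of $u_j$, that avoids the path. The $G_j$ are pairwise disjoint. The vertices $u_j$ with $G_j\subseteq Z$ have total cost at most $|Z|$, because $c(u_j)\le1+|G_j|$.

If $G_j\not\subseteq Z$, then the unique exit of $Z$ ends in $G_j$. This happens for at most one $j$. The other subtree of that $u_j$ then lies in $Z$, so $c(u_j)\le|Z|$. Thus a downward path costs at most $2|Z|$, and any path of $G$ inside $Z$ costs at most $4|Z|$.

Now let $z\in Z$ be non-loose, and follow the path from $z$ to $u$ as long as it stays on non-loose vertices of $Z$. This part costs at most $4|Z|$. It ends at a port, at $u$, or at a neighbour of $u$ in $G$. The bound follows in each case. ∎

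**Lemma 13.** *For $r\ge1$, at most $12kr$ vertices $u$ of $G$ satisfy $d(u)\le r$.*

*Proof.* Fix a port $x$, and let $B$ be the set of vertices reachable from $x$ at cost at most $r$. It suffices to show $|B|\le4r$. We may assume that $B$ is non-empty, and it is then connected. Call a vertex *big* if it has more than $r$ descendants in $G$, counting itself. If the top vertex of $B$ is not big, then $|B|\le r$.

Otherwise, note that a vertex with two big children in $G$ costs more than $r$ and is not in $B$. So the big vertices of $B$ form a downward path $u_1,\dots,u_t$ from the top of $B$. This path is covered by the paths from $x$ to $u_1$ and to $u_t$, and hence costs at most $2r$.

For $j<t$, the vertex $u_j$ and its subtree off the path have $c(u_j)$ vertices together. Including $u_t$, this accounts for at most $2r$ vertices. The rest of $B$ lies in at most two subtrees of $u_t$ whose roots are not big. These have at most $2r$ vertices. ∎

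**Lemma 14.** *Phase 3 opens $O(k)$ tiles of each rank.*

*Proof.* We show by induction on $i$:

- **(a)** $d\le12\cdot2^i$ on every composite tile of rank $i$ that is opened in any phase;
- **(b)** every link scheduled for round $i$ has an end vertex with $d\le16\cdot2^i$.

Composite tiles are thin. One that is opened in Phase 1 contains a loose vertex. One of rank $i$ that is opened in Phase 3 is opened in some round $j<i$ and contains an end of the link being processed. By (b) for $j$, it contains or is adjacent to a vertex with $d\le8\cdot2^i$. In both cases Lemma 12 gives (a).

Call a link *initial* if it is scheduled for round $i$ before that round starts. It comes from rule (O), from Phase 2, or from a postponement in an earlier round. By (a) and the induction hypothesis, it has an end with $d\le12\cdot2^i$.

Every tile created in round $i$ contains both ends of an initial link. Indeed, the link along which it is merged either is initial or was scheduled by an earlier merge of this round, whose result the new tile contains. The new tile is thin and has size at most $2^i$, so $d\le16\cdot2^i$ on it by Lemma 12. All non-initial links of round $i$ are incident with such tiles. This proves (b).

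A tile of rank $i$ opened in Phase 3 is an old composite node without loose vertices. By (a), it consists of more than $2^{i-1}$ vertices of $G$ with $d\le12\cdot2^i$. Lemma 13 allows at most $144k\cdot2^i$ such vertices. By Lemma 10, each lies in at most $31$ old composite nodes of rank $i$. Hence there are $O(k)$ such tiles. ∎

*Proof of Theorem 8.* Lemmas 11 and 10 give correctness and the height bound. Phases 1 and 2 take time $O(k\log N)$ and produce $O(k\log N)$ tiles. Phase 3 performs $O(k\log N)$ openings by Lemma 14. Each merge removes one tile, so there are $O(k\log N)$ merges, and these are the only source of new rules.

It follows that there are $O(k\log N)$ schedulings other than postponements. If a postponed link is processed again with no other scheduling in between, its end tiles have not changed, and the processing results in a merge. Hence links are processed $O(k\log N)$ times in total. ∎

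*Proof of Theorem 1.* Apply Theorem 6 and compute the indices of Theorem 3 bottom-up. For an edit, apply Theorem 8 and compute the indices of the new variables in the order of their creation. Old indices remain valid because no rule changes. ∎

**Remark.** To formulate an edit at a vertex $v$, one may need its parent, an adjacent sibling, or its first or last child. These can be found in time $O(\log N)$. Open tiles until $v$ is isolated. The required vertex is then the parent of the hole, the first root or the last root of the corresponding neighbouring tile, and one more descent locates it.

### 5.5 A lower bound

In the *partial-sums problem*, one maintains an array $x_1,\dots,x_n$ under assignments to entries and queries for $\sigma_i=x_1+\dots+x_i$. Pătraşcu and Demaine [18] proved that, if entries and cells have $\Theta(\log n)$ bits, one of the two operations needs $\Omega(\log n)$ cell probes. This holds even with amortisation and Las Vegas randomisation.

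**Theorem 15.** *There is a fixed first-order query with the following property. Every data structure with cells of $\Theta(\log N)$ bits that maintains a string of length at most $N$ under $4$-edits needs $\Omega(\log N)$ amortised probes either per edit or to report the position of a first answer.*

*Proof.* The query asks for the first $b$ after the unique $c$. Let $K=2n^2$, and encode an array with entries in $\{0,\dots,n-1\}$ by the string
$$a^{K+x_1}b\;a^{K+x_2}b\cdots a^{K+x_n}b$$
of length $\Theta(n^3)$. We also keep the array explicitly. Positions start at $0$. Put $z_i=(i-1)(K+1)+n^2$. Whatever the entries are, all positions from $z_i-n$ to $z_i+n$ lie in the $i$-th block of $a$'s.

To change $x_i$ by $\Delta$, concatenate the prefix ending at $z_i$ with the suffix starting at $z_i+1-\Delta$. This is a $4$-edit on two copies of the string. To compute $\sigma_i$, relabel position $z_i$ by $c$, ask for the answer, and restore the label. The answer is $i(K+1)-1+\sigma_i$. The initial string depends only on $n$, so the partial-sums bound applies. ∎

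## 6 Counting and Direct Access

As in [4, 16], direct access can be reduced to counting by fixing one variable at a time. Theorem 8 makes this approach work on compressed forests.

**Theorem 16.** *Fix an MSO-query $\Psi(x_1,\dots,x_r)$ with free first-order variables. After preprocessing $O(|\mathcal F|)$, and with time $O(k\log N)$ per $k$-edit, the following is possible for every stored forest $F$. The number of answers is returned in constant time, and the $t$-th answer in the lexicographic order of preorder numbers is returned in time $O(\log|F|)$.*

*Proof.* Extend the alphabet so that labels can record values of the $x_j$. Let $\Psi_j(x_j,\dots,x_r)$ be the query that reads $x_1,\dots,x_{j-1}$ from the labels. For each $j$ take a deterministic bottom-up automaton for $\Psi_j$ on derivation trees. Let its states record which query variables have been placed, and ignore markings that place one twice.

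For each variable $A$ of the f-SLP and each state $q$, store the number of markings of $D(A)$ that reach $q$. If $x_j$ has been placed, split this count according to the interval of $A$ that contains it. The counts are at most $|A|^r$, and they follow from those of the children by constantly many arithmetic operations. This gives the bounds for preprocessing, edits and counting.

To find $x_j$, descend in the derivation tree and maintain:

- the current node $\pi$ and the interval $I$ of $\pi$ that contains the required vertex;
- the rank $t$ of the required answer among the answers with $x_j\in I$;
- for each state $q$, the number of markings outside the subtree of $\pi$ that lead to acceptance if $\pi$ has state $q$.

The outside counts of a child follow from those of $\pi$ and the stored counts of its sibling. The interval $I$ is a concatenation of at most three intervals of the children. The number of answers with $x_j$ in one of them is the sum, over all states, of the outside count times the stored count. So in constant time we can select the correct interval and subtract the skipped answers from $t$.

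After $O(\log|F|)$ steps we reach the value of $x_j$, and $t$ is the rank among the answers with this value. We record the value by a relabelling edit and continue with $\Psi_{j+1}$. At the end, the temporary rules are discarded. ∎

## 7 Conclusions

MSO-enumeration on compressed forests remains efficient with nondeterministic automata and structural updates. We did not optimise the polynomials in $|\mathcal A|$, and our factor in the delay is larger than the $O(m^4)$ that [15] achieves after determinisation.

The proof of Theorem 15 inserts and deletes long factors. For single-vertex updates, a gap remains between our upper bound and the lower bound $\Omega(\log N/\log\log N)$ of [2]. Enumeration by weight, also proposed in [15], is not addressed here.
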